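\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\Alt}{\mathfrak{A}}
\newcommand{\Rg}{\mathcal{R}}

\title{Quantum correlations of $N$ bosons in a double-well trap:\\ closed formulas exist if and only if $N\le 7$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The ground state of the two-site Bose-Hubbard Hamiltonian is known in closed form for $N\le4$ bosons, together with its Fisher information $F$, coherence visibility $\alpha$, and entanglement entropy $S$. We decide for every $N$ whether such formulas exist. We prove that the Galois group of the secular equation is the product of the full symmetric groups of the two parity sectors. For $N=5,6,7$ we give the ground state explicitly. For every $N\ge8$, none of the energy, $F$, $\alpha$, and $S$ can be written, as a function of the interaction strength, by means of radicals, exponentials, logarithms, and indefinite integrals. This remains true if roots of equations of degree up to $\lfloor N/2\rfloor$ are allowed. For each $N\ge8$ and all but finitely many rational couplings, the values of the energy, $F$, and $\alpha$ are not expressible by radicals either.
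\end{abstract}

\section{Introduction}

Bosonic atoms in a double-well potential are among the simplest systems in which tunneling competes with interactions. Their standard description, the two-site Bose-Hubbard (BH) Hamiltonian \cite{milburn}, has a ground state that passes from a Schr\"odinger cat, through an atomic coherent state, to a Fock-like state as the interaction goes from attractive to repulsive \cite{mspt}. This crossover is monitored by the Fisher information $F$, the coherence visibility $\alpha$, and the entanglement entropy $S$.

Exact formulas for these parameters were given for $N=2$ bosons in \cite{mspt} and for $N=2,3,4$ by Galante, Mazzarella, and Salasnich \cite{gms}. Dipolar bosons were treated for $N=2,3$ in \cite{dipolar}. For general $N$ there are approximate expressions \cite{dellanna,ermakov} and Bethe ansatz solutions \cite{links}, the latter in terms of the roots of a system of algebraic equations. The integrability of the model might suggest that the list of exact formulas can be continued.

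The purpose of this work is to complete that list and to prove that it is complete. To this end we compute, for all $N$, the Galois group of the secular equation. This is the group of permutations that the energy levels undergo when the coupling describes closed loops in the complex plane. It turns out to be as large as the left-right symmetry permits. Closed formulas therefore exist up to $N=7$ and for no larger $N$.

Related questions have been studied for other Hamiltonians. Bellwood and Munro \cite{bellwood} examined the Galois groups of short Heisenberg chains and conjectured their form for longer ones. Irreducibility of the spectral equation, a weaker property, is known for the Mathieu equation \cite{msw}, for some infinite tridiagonal matrices \cite{djakov}, for quasi-exactly solvable oscillators \cite{eremenko}, and for generic Jacobi pencils \cite{shapiro}. Galois groups of random tridiagonal matrices are studied in \cite{bgs}. To our knowledge, the group had not been determined for the BH dimer, whose matrix elements are fixed integers and their square roots, so that genericity arguments do not apply.

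Three ingredients of our proof have precedents. Irreducibility is obtained from the signs of second-order energy shifts, by the method of Sch\"afke \cite{msw,djakov}. The reversal of the order of the levels at infinite coupling appears in \cite{tater} for another model. The use of a prime in a short interval to produce elements of a Galois group goes back to Schur (see \cite{coleman}). The new steps are a $p$-adic analysis that isolates exchanges of single pairs of levels, and a sum rule which shows that these exchanges and their conjugates connect all the levels.

\section{The system}

We consider $N$ bosons with Hamiltonian
\begin{equation}
\hat H=-J\hat K+\frac U2\big(\hat n_L(\hat n_L-1)+\hat n_R(\hat n_R-1)\big),\qquad
\hat K=\hat a_L^\dagger\hat a_R+\hat a_R^\dagger\hat a_L ,
\end{equation}
where $J>0$. We set $\xi=U/J$, $t=1/\xi$, $j=N/2$, and $\hat m=(\hat n_L-\hat n_R)/2$. Then
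\begin{equation}\label{resc}
\hat H/J=\xi\,\big(\hat m^2-t\hat K\big)+\xi N(N-2)/4 .
\end{equation}
The operator $\hat K$ connects the Fock states with imbalances $m$ and $m+1$, with squared matrix element
\begin{equation}\label{beta}
\beta_m=(j-m)(j+m+1)=\tfrac14\big[(N+1)^2-(2m+1)^2\big].
\end{equation}

The exchange of the wells splits the Hilbert space into a symmetric ($+$) and an antisymmetric ($-$) sector, of dimensions
\[
d_+=\lfloor N/2\rfloor+1,\qquad d_-=\lceil N/2\rceil .
\]
In each sector $\hat m^2-t\hat K$ is a symmetric tridiagonal matrix $M(t)$, whose rows we call \emph{sites} and label by $m=m_0,m_0+1,\dots,j$. Its diagonal entries are $m^2$ and its off-diagonal entries are $-t\sqrt{b_m}$, with $b_m=\beta_m$, apart from the following boundary rules.
\begin{itemize}
\item $N$ even, sector $+$: $m_0=0$ and $b_0=2\beta_0$.
\item $N$ even, sector $-$: $m_0=1$.
\item $N$ odd, sector $\pm$: $m_0=1/2$, and the first diagonal entry is $\frac14\mp(j+\frac12)t$.
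\end{itemize}
We omit the sector label when a statement holds in both sectors. The secular polynomial is $P(\lambda,t)=\det(\lambda-M(t))\in\Q[\lambda,t]$. Its degree in $\lambda$ is $d$, and its discriminant is $\Delta(t)$.

For real $t$ the roots of $P$ are real and simple, because $M(0)$ has distinct diagonal entries and $M(t)$ is an irreducible Jacobi matrix for $t\neq0$. We call them $\lambda_{m_0}(t)<\dots<\lambda_j(t)$. Two limits will be needed.
\begin{itemize}
\item $t\to0$. The roots are power series with rational coefficients,
\begin{equation}\label{series}
\lambda_m(t)=m^2+Z_mt+A_mt^2+\cdots .
\end{equation}
For $m>m_0$, second-order perturbation theory and Eq.~(\ref{beta}) give $Z_m=0$ and
\begin{equation}\label{Am}
A_m=\frac{b_{m-1}}{2m-1}-\frac{b_m}{2m+1}\ \ge\ \frac12+\frac{(N+1)^2}{2(4m^2-1)}>0 ,
\end{equation}
where $b_j=0$. Since the trace of $M(t)$ is affine in $t$, we have $\sum_mA_m=0$.
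\item $t\to+\infty$. The eigenvalues of $\hat K$ are $N-2k$, $k=0,\dots,N$, with parity $(-1)^k$. In one sector they are thus spaced by $4$, and
\begin{equation}\label{infty}
\lambda_m(t)/t\to y_m=4(m-\mu)+\bar y,\qquad \mu=(m_0+j)/2 ,
\end{equation}
with $\bar y$ independent of $m$. The $y_m$ are distinct, so each $\lambda_m/t$ is analytic at $t=\infty$.
\end{itemize}

Let $L=\Q(t)(\lambda_{m_0},\dots,\lambda_j)$, and let $G$ be its Galois group over $\Q(t)$, regarded as a group of permutations of the sites. Since $L\subset\Q((t))$, the field $\Q$ is algebraically closed in $L$. Hence $G$ is also the Galois group over $\C(t)$, that is, the monodromy group of the levels. The same holds for the two sectors taken together.

Let us continue the levels from $t=0$ along the positive axis, then along a large semicircle in the upper half-plane, and back to $0$ along the negative axis. The order of the numbers $y_mt$ is reversed when $t$ changes sign. Therefore $G$ contains the involution
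\begin{equation}\label{w}
w:\ m\mapsto2\mu-m .
\end{equation}

\section{Analysis parameters}

By the Perron-Frobenius theorem, the ground state $|E\rangle=\sum_{i=0}^Nc_i|i,N-i\rangle$ is nondegenerate, has $c_i>0$, and lies in the sector $+$. It is analytic in $\xi$ on the whole real axis. For $\xi>0$ its energy $\tilde E=E/J$ is $\xi\lambda_{m_0}(1/\xi)+\xi N(N-2)/4$. We use the parameters of \cite{mspt,gms}.
\begin{itemize}
\item {\it Fisher information.} $F=N^{-2}\sum_i(2i-N)^2c_i^2$.
\item {\it Coherence visibility.} $\alpha=\frac2N\langle\hat a_L^\dagger\hat a_R\rangle=\frac2N\sum_{i<N}c_ic_{i+1}\sqrt{(i+1)(N-i)}$.
\item {\it Entanglement entropy.} $S=-\sum_ic_i^2\log_2c_i^2$.
\end{itemize}
The Hellmann-Feynman theorem gives \cite{mspt,gms}
\begin{equation}\label{hf}
F=\frac4{N^2}\frac{d\tilde E}{d\xi}+\frac2N-1,\qquad
\alpha=\frac1N\Big(\xi\frac{d\tilde E}{d\xi}-\tilde E\Big)=-\frac1N\frac{d\lambda_{m_0}}{dt}.
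\end{equation}
The probabilities also follow from the energy. Solving the eigenvalue equation row by row, one finds
\begin{equation}\label{amp}
c_i^2=\frac{q_i^2\,(N-i)!/i!}{\sum_{k=0}^Nq_k^2\,(N-k)!/k!},\qquad
q_{i+1}=(\xi e_i-\tilde E)\,q_i-i(N-i+1)\,q_{i-1},
\end{equation}
with $q_{-1}=0$, $q_0=1$, and $e_i=\binom i2+\binom{N-i}2$. Thus $F$, $\alpha$, and all the $c_i^2$ are rational functions of $\xi$ and $\tilde E$ with rational coefficients.

We must also say what counts as a closed formula, and we adopt a generous definition \cite{khovanskii}. A function is \emph{representable by $k$-quadratures} if it is obtained from constants and the variable by finitely many of these operations: arithmetic operations, composition, radicals, exponentials, logarithms, differentiation, indefinite integration, and solution of algebraic equations of degree at most $k$. Trigonometric functions and their inverses are included.

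We shall use the following theorem of Khovanskii \cite{khovanskii}. \emph{The monodromy group of a function representable by $k$-quadratures is $k$-solvable: it has a finite subnormal series in which each factor is abelian or isomorphic to a subgroup of the symmetric group $\Sym_k$.}

\section{Analysis}

Our results are the following.

\begin{theorem}\label{T1}
For every $N\ge1$, the Galois group of $P^+P^-$, over $\Q(t)$ and over $\C(t)$, is $\Sym_{d_+}\times\Sym_{d_-}$.
\end{theorem}

\begin{theorem}\label{T2}
Let $d=\lfloor N/2\rfloor+1$.
\begin{enumerate}
\item[(a)] For $N\le7$, the functions $\tilde E$, $F$, $\alpha$, and $c_i^2$ of $\xi$ are expressible by radicals, and $S$ by radicals and logarithms.
\item[(b)] For $N\ge8$, none of $\tilde E$, $F$, $\alpha$, $S$ is representable by $(d-1)$-quadratures on any interval of $\xi$.
\item[(c)] For each $N\ge8$ and all but finitely many $\xi\in\Q$, each of $\tilde E$, $F$, $\alpha$ is an algebraic number of degree $d$ with Galois group $\Sym_d$. In particular, it is not expressible by radicals.
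\end{enumerate}
\end{theorem}

The degree in part (b) is optimal, since one equation of degree $d$ gives all four quantities. We begin with the solvable cases, then prove Theorem~\ref{T1}, and finally return to $F$, $\alpha$, and $S$.

\subsection{The ground state for $N=5$, $N=6$, and $N=7$}

For $N\le7$ we have $d_+\le4$. Part (a) of Theorem~\ref{T2} then follows from Eqs.~(\ref{hf}) and (\ref{amp}). The cases $N\le4$ are in \cite{gms}. For the remaining ones, the matrix of $\hat H/J$ in the sector $+$ is as follows.
\begin{center}
\begin{tabular}{|c|c|c|}
\hline
$N$ & diagonal entries & squared off-diagonal entries\\
\hline
5 & $4\xi-3,\ 6\xi,\ 10\xi$ & $8,\ 5$\\
6 & $6\xi,\ 7\xi,\ 10\xi,\ 15\xi$ & $24,\ 10,\ 6$\\
7 & $9\xi-4,\ 11\xi,\ 15\xi,\ 21\xi$ & $15,\ 12,\ 7$\\
\hline
\end{tabular}
\end{center}

For $N=5$, put $k_5=7\xi^2+6\xi+12$ and $\tilde E=20\xi/3-1+y$. The secular equation is $y^3-\frac43k_5y+\frac8{27}\xi(72+9\xi-20\xi^2)=0$, and its lowest root gives
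\begin{equation}
\tilde E=\frac{20\xi}3-1-\frac43\sqrt{k_5}\,\cos\Big(\frac13\arccos\frac{\xi(72+9\xi-20\xi^2)}{2k_5^{3/2}}\Big).
\end{equation}

For $N=6,7$, put $\tilde E=s+y$. The secular equation is $y^4+\gamma_2y^2+\gamma_1y+\gamma_0=0$, with
\begin{align*}
N=6:\quad& s=\tfrac{19}2\xi, && \gamma_2=-\tfrac{49}2\xi^2-40,\\
&\gamma_1=128\xi-36\xi^3, && \gamma_0=\tfrac{385}{16}\xi^4+74\xi^2+144;\\[3pt]
N=7:\quad& s=14\xi-1, && \gamma_2=-42\xi^2-20\xi-40,\\
&\gamma_1=128\xi+16\xi^2-64\xi^3, && \gamma_0=105\xi^4+148\xi^3+236\xi^2+144\xi+144 .
\end{align*}
Let $x_1<x_2<x_3<x_4$ be its roots. The two largest roots of the resolvent cubic $u^3+2\gamma_2u^2+(\gamma_2^2-4\gamma_0)u-\gamma_1^2$ are $u_0=(x_1+x_2)^2$ and $u_1=(x_1+x_3)^2$. Moreover $x_1+x_2$ and $x_1+x_3$ are negative, and $(x_1+x_2)(x_1+x_3)(x_1+x_4)=-\gamma_1$. Hence
\begin{equation}
\tilde E=s-\frac12\Big(\sqrt{u_0}+\sqrt{u_1}+\frac{\gamma_1}{\sqrt{u_0u_1}}\Big),
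\end{equation}
where
\[
u_k=\frac23\Big(\sqrt{\gamma_2^2+12\gamma_0}\,\cos\frac{\theta-2\pi k}3-\gamma_2\Big),\qquad
\theta=\arccos\frac{2\gamma_2^3-72\gamma_2\gamma_0+27\gamma_1^2}{2(\gamma_2^2+12\gamma_0)^{3/2}} .
\]
These expressions hold for all real $\xi$ and give $\tilde E=-N$ at $\xi=0$. Inserted in Eqs.~(\ref{hf}) and (\ref{amp}), they yield $F$, $\alpha$, and $S$.

\subsection{Exchanges of two levels}

We now let $N$ be arbitrary.

\begin{lemma}\label{L1}
The group $G$ is transitive.
\end{lemma}

\begin{proof}
Let $I$ be an orbit. The sum $\sum_{m\in I}\lambda_m(t)$ is a rational function of $t$ bounded by a constant times $1+|t|$. It is therefore affine in $t$, and $\sum_{m\in I}A_m=0$. By Eq.~(\ref{Am}), $I$ must contain $m_0$. So there is only one orbit.
\end{proof}

To find transpositions in $G$ we look at the branch points $p$-adically. For a suitable prime $p$, the unperturbed levels $m^2$ become degenerate in pairs modulo $p$. Each pair is split at a different order of $t$, and this separates their branch points.

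\begin{lemma}\label{L2}
Let $p$ be an odd prime with $N/2<p<N$.
\begin{enumerate}
\item[(i)] $G$ contains the transposition $(m\ m')$ for all sites $m<m'$ with $m+m'=p$.
\item[(ii)] $\Delta$ has at least $2(N-p)$ simple zeros.
\item[(iii)] $\Delta^+\Delta^-$ has a simple zero.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: factorization.} Let $\Rg=\Z_p[[t]]$, a complete local ring with maximal ideal $(p,t)$. Since $p$ is odd, $P\in\Rg[\lambda]$. For two sites $m<m'$, the integers $m'\mp m$ satisfy $0<m'-m<p$ and $0<m'+m<2p$. Hence $m^2\equiv m'^2\pmod p$ if and only if $m+m'=p$.

These pairs fill the interval $p-j\le n\le j$, except for its center $p/2$ when that is a site. Their distances $\ell=m'-m$ are the positive integers among $N-p,N-p-2,\dots$, and each occurs once. In particular $\ell<p$.

By Hensel's lemma, $P$ is a product in $\Rg[\lambda]$ of linear factors and of one monic quadratic factor for each pair, whose roots are $\lambda_m$ and $\lambda_{m'}$. Different factors are coprime modulo $(p,t)$. If $\delta_\ell\in\Rg$ is the discriminant of the quadratic factor with distance $\ell$, then
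\begin{equation}\label{disc}
\Delta=(\text{unit of }\Rg)\cdot\prod_\ell\delta_\ell .
\end{equation}

\emph{Step 2: a two-level equation.} Fix a pair, put $\lambda=m^2+z$, and work in $\Rg[[z]]$. For every site $n\ne m,m'$ the element $\lambda-n^2$ is a unit. So is every principal minor of $\lambda-M(t)$ that avoids $m$ and $m'$. Eliminating all the other sites by a Schur complement, we obtain
\begin{equation}\label{schur}
P=(\text{unit})\cdot\big[(z-f)(z-f')-t^{2\ell}V\big],\qquad V=\frac{b_mb_{m+1}\cdots b_{m'-1}}{D^2}.
\end{equation}
Here $D$ is the minor on the sites strictly between $m$ and $m'$, with $D=1$ if there are none. The series $f$ and $f'-p\ell$ are the self-energies of the sites $m$ and $m'$, and we have used $m'^2-m^2=p\ell$. Each self-energy is divisible by $t$. It is the sum of the continued fractions contributed by the eliminated sites on its two sides. If $m=1/2$, the diagonal term $\mp(j+\frac12)t$ is included in $f$.

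For $p-j\le n\le j-1$ we have $0<j-n<p$ and $p<j+n+1<2p$. Thus $p\nmid b_n$, and $V$ is a unit.

We claim that $f\equiv f'\pmod p$. If $p-j-1$ is a site, then $b_{p-j-1}$ is divisible by $p$, so modulo $p$ the continued fractions terminate at the site $p-j$. If $p-j=1/2$, the extra diagonal term is $\mp pt\equiv0$. In all cases, therefore, only the sites $p-j,\dots,j$ contribute modulo $p$, with diagonal entries $n^2$. The reflection $n\mapsto p-n$ preserves this interval, exchanges $m$ and $m'$, and satisfies
\[
(p-n)^2\equiv n^2,\qquad\beta_{p-n-1}\equiv\beta_n\pmod p .
\]
This proves the claim.

By the Weierstrass preparation theorem, $z-f$ and $z-f'$ are units times $z-\zeta$ and $z-\zeta'$, with $\zeta,\zeta'\in(p,t)\subset\Rg$. Uniqueness of the preparation modulo $p$ gives $\zeta\equiv\zeta'\pmod p$. At $t=0$ we have $\zeta=0$ and $\zeta'=p\ell$. Consequently
\begin{equation}\label{zeta}
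\zeta'-\zeta=pu,\qquad u\in\Rg,\quad u(0)=\ell ,
\end{equation}
and $u$ is a unit.

\emph{Step 3: the discriminant.} Replace $t^{2\ell}$ in Eq.~(\ref{schur}) by a new variable $T$, and prepare
\[
\Phi=(z-f)(z-f')-TV=(\text{unit})\cdot(z^2+g_1z+g_0),\qquad g_0,g_1\in\Rg[[T]].
\]
Let $\delta(T)=g_1^2-4g_0$. By Eq.~(\ref{zeta}), $\delta(0)=p^2u^2$. Modulo $(p,t)$ we have $\Phi\equiv z^2-T\bar V(z)$ with $\bar V(0)\ne0$. Hence $g_1\equiv0$ modulo $(p,t,T)$, and $g_0\equiv-\bar V(0)T$ modulo $(p,t,T^2)$. It follows that $\delta(T)=p^2u^2+T\cdot(\text{unit})$.

For $T=t^{2\ell}$ the prepared polynomial is, by uniqueness, the quadratic factor of Step 1. Therefore
\begin{equation}\label{delta}
\delta_\ell=p^2u^2+t^{2\ell}v,\qquad u,v\ \text{units of }\Rg .
\end{equation}
Let $|\cdot|$ denote the absolute value of $\overline{\Q}_p$. By Eq.~(\ref{delta}), $\delta_\ell$ has exactly $2\ell$ zeros in the disc $|t|<1$, counted with multiplicity, and each satisfies $|t|^\ell=|p|$. They are simple. Indeed, in
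\[
\frac{d\delta_\ell}{dt}=2\ell t^{2\ell-1}v+t^{2\ell}\frac{dv}{dt}+2p^2u\frac{du}{dt}
\]
the first term has absolute value $|t|^{2\ell-1}$, while at a zero the others are at most $|t|^{2\ell}$.

Zeros belonging to different $\ell$ have different absolute values. By Eq.~(\ref{disc}) they are all simple zeros of $\Delta$, and $\ell=N-p$ gives (ii).

It also follows that no nonempty product of distinct $\delta_\ell$'s is a square in the fraction field of $\Rg$. The splitting field of $P$ over that field is generated by the elements $\sqrt{\delta_\ell}=\lambda_{m'}-\lambda_m$. By Kummer theory, the sign of each of them can be changed by an automorphism that fixes the others. Restricting these automorphisms to $L$ proves (i).

\emph{Step 4: comparison of the sectors.} The same pairs occur in both sectors; fix one. The quantities $f'$ and $V$ do not depend on the sector. The only part of $f$ that does is the contribution $\Sigma_m$ from the side of the lower sites. It is given by
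\[
\Sigma_{n+1}=\frac{t^2\beta_n}{\lambda-n^2-\Sigma_n},
\]
starting from $\Sigma^\pm_{1/2}=\mp(j+\frac12)t$ for odd $N$, and from $\Sigma_1^+=2\beta_0t^2/\lambda$, $\Sigma_1^-=0$ for even $N$. Each step multiplies $\Sigma^+-\Sigma^-$ by $t^2\beta_n$ and by a unit. Thus $f^+-f^-=\epsilon\cdot(\text{unit})$, where $\epsilon=\kappa t^{2m}$ and $\kappa$ is a nonzero integer.

Evaluating $z-f^-$ at $z=\zeta^+$ shows that $\zeta^+-\zeta^-=\epsilon\cdot(\text{unit})$. Since $\Phi^+\equiv\Phi^-\pmod\epsilon$, uniqueness of the preparation gives $\delta^+(T)-\delta^-(T)=\epsilon\,\eta(T)$ with $\eta\in\Rg[[T]]$. At $T=0$,
\[
\epsilon\,\eta(0)=(\zeta'-\zeta^+)^2-(\zeta'-\zeta^-)^2=(\zeta^--\zeta^+)\,p\,(u^++u^-).
\]
The constant term of $u^++u^-$ is $2\ell$, so $\eta(0)=p\cdot(\text{unit})$. At a zero $t_0$ of $\delta_\ell^+$ we have $|T|=|t_0|^{2\ell}=|p|^2$. There $|\eta|=|p|$ and $\epsilon\ne0$, so $\delta_\ell^-(t_0)\neq0$. The other factors of $\Delta^-$ have no zero of that absolute value. This proves (iii).
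\end{proof}

\subsection{A sum rule and the proof of Theorem~\ref{T1}}

Call two sites equivalent if they coincide or if their transposition belongs to $G$. This is an equivalence relation preserved by $G$. By Lemma~\ref{L1}, all its classes $B$ have the same size. Let $r$ be their number, and let $B_0$ be the class of $m_0$. We have to show that $r=1$, which means $G=\Sym_d$.

Define
\[
\sigma_B(t)=\sum_{m\in B}\lambda_m(t)=X_B+Z_Bt+A_Bt^2+\cdots,\qquad Y_B=4\sum_{m\in B}(m-\mu).
\]
Here $X_B=\sum_{m\in B}m^2$. For $B\ne B_0$ we have $Z_B=0$ and $A_B>0$. The involution (\ref{w}) permutes the classes, and direct substitution gives
\begin{equation}\label{wB}
Y_{wB}=-Y_B,\qquad X_B-X_{wB}=\mu Y_B .
\end{equation}

The group $G$ permutes the $\sigma_B$, and $|\sigma_B(t)|$ is at most a constant times $1+|t|$. Hence a symmetric polynomial of degree $k$ in the $\sigma_B$ is a polynomial in $t$ of degree at most $k$. In particular, their mean $\bar\sigma(t)$ is affine, with slope $\bar Z$, and
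\[
Q(t)=\sum_B\big(\sigma_B(t)-\bar\sigma(t)\big)^2
\]
has degree at most two. By Eq.~(\ref{infty}) and the equality of the class sizes, the coefficient of $t^2$ in $Q$ is $\sum_BY_B^2$. We can also compute it from the expansion at $t=0$. Using $\sum_BA_B=0$ and Eq.~(\ref{wB}), we obtain the sum rule
\begin{equation}\label{rule}
\sum_{B\ne B_0}(X_B-X_{B_0})A_B+\frac12\sum_B(Z_B-\bar Z)^2=\sum_{B:\,Y_B>0}Y_B^2 .
\end{equation}

\begin{lemma}\label{L3}
$X_B\ge X_{B_0}$ for every class $B$.
\end{lemma}

\begin{proof}
The polynomial $\prod_B(\sigma-\sigma_B(t))$ has total degree $r$ in $(\sigma,t)$, is monic in $\sigma$, and has only real roots when $t$ is real. Its homogenization is therefore hyperbolic in the direction of $\sigma$. By G\aa rding's theorem \cite{garding}, the hyperbolicity cone of such a polynomial is convex. Equivalently, the smallest root $\min_B\sigma_B(t)$ is a concave function of $t$.

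Suppose that $X_{B_0}>\min_BX_B$. Near $t=0$ the smallest root is then attained only by classes $B\ne B_0$ with minimal $X_B$. For these, $\sigma_B=X_B+A_Bt^2+O(t^3)$ with $A_B>0$. A concave function would have a strict local minimum, which is impossible.
\end{proof}

\begin{lemma}\label{L4}
Suppose that there is an odd prime $p$ with $N/2<p<N$ and
\begin{equation}\label{cond}
(N+2m_0)\Big(9+\frac{(N+1)^2}{p^2-1}\Big)>16p .
\end{equation}
Then $G=\Sym_d$.
\end{lemma}

\begin{proof}
Assume $r\ge2$, and let $B\ne B_0$. By Eq.~(\ref{Am}),
\[
\mu A_B-Y_B\ge\sum_{m\in B}h(m),\qquad h(x)=\frac\mu2\Big(9+\frac{(N+1)^2}{4x^2-1}\Big)-4x .
\]
The function $h$ is convex and decreasing for $x>1/2$. Since $4\mu=N+2m_0$, condition (\ref{cond}) says that $h(p/2)>0$.

By Lemma~\ref{L2}(i), each $m\in B$ with $m>p/2$ is accompanied in $B$ by $p-m$, and $h(m)+h(p-m)\ge2h(p/2)$. The remaining elements of $B$ satisfy $m\le p/2$, so $h(m)\ge h(p/2)$. We conclude that
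\begin{equation}\label{key}
\mu A_B>Y_B\qquad(B\ne B_0).
\end{equation}

Now let $Y_B>0$. Lemma~\ref{L3} and Eq.~(\ref{wB}) give $X_B-X_{B_0}\ge X_B-X_{wB}=\mu Y_B>0$. Thus $B\ne B_0$, and by Eq.~(\ref{key})
\[
(X_B-X_{B_0})A_B\ge\mu Y_BA_B>Y_B^2 .
\]
All terms on the left of Eq.~(\ref{rule}) are nonnegative. The sum rule is therefore violated unless no class has $Y_B>0$.

In that case both sides of Eq.~(\ref{rule}) vanish. Then all the $X_B$ are equal, all the $Z_B$ are equal, and all the $Y_B$ are zero. So the three coefficients of $Q$ vanish, and every $\sigma_B$ equals the affine function $\bar\sigma$. This contradicts $A_B>0$ for $B\neq B_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
We first treat one sector. For $N\le3$ we have $d\le2$, and Lemma~\ref{L1} suffices.

Condition (\ref{cond}) holds whenever $N/2<p\le2N/3$, because its left side then exceeds $45N/4$ while $16p\le32N/3$. Nagura \cite{nagura} proved that for $n\ge25$ there is a prime between $n$ and $6n/5$. With $n=\lfloor N/2\rfloor$, this provides $p$ for all $N\ge50$. For smaller $N$ we use the following primes.
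\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|c|c|c|}
\hline
$N$ & 5 & 8--9 & 11--13 & 17--21 & 22--25 & 26--33 & 34--37 & 38--45 & 46--49\\
\hline
$p$ & 3 & 5 & 7 & 11 & 13 & 17 & 19 & 23 & 29\\
\hline
\end{tabular}
\end{center}
For $(N,p)=(7,5)$, $(10,7)$, $(15,11)$, and $(16,11)$, the left side of (\ref{cond}) exceeds $93$, $115$, $178$, and $182$ in both sectors. The right side is $80$, $112$, $176$, and $176$, respectively.

There remain $N=4,6,14$. By Lemma~\ref{L2}, with $p=3,5,11$, the classes have at least two elements. Their size divides $d$, so $r=1$ when $d$ is prime. This settles all sectors but the following two, in which $m_0=0$ and all $Z_B$ vanish.
\begin{itemize}
\item $N=6$, sector $+$, $d=4$. The prime $5$ joins the sites $2$ and $3$. If $r>1$, the classes are $B_0=\{0,1\}$ and $B=\{2,3\}$. The sum in Eq.~(\ref{Am}) telescopes to $A_B=\beta_1/3=10/3$, while $X_B-X_{B_0}=12$ and $Y_B=8$. The sum rule would read $40=64$.
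\item $N=14$, sector $+$, $d=8$. The primes $11$ and $13$ join the pairs $\{4,7\}$, $\{5,6\}$, and $\{6,7\}$. If $r>1$, the classes are $B_0=\{0,1,2,3\}$ and $B=\{4,5,6,7\}$. Here $A_B=\beta_3/7=44/7$, $X_B-X_{B_0}=112$, and $Y_B=32$. The sum rule would read $704=1024$.
\end{itemize}
Hence $G=\Sym_d$ in every sector.

Finally, we consider the two sectors together. For $N\le2$ we have $d_-=1$, and there is nothing more to prove. For $N\ge3$ the joint group projects onto both factors. By Goursat's lemma, if it is not their product, it identifies nontrivial quotients of $\Sym_{d_+}$ and $\Sym_{d_-}$. Every proper normal subgroup of a symmetric group consists of even permutations, and the sign is the only character of order two. The two signs would therefore agree on the joint group, making $\Delta^+\Delta^-$ a square. For $N\ge4$ this is excluded by Lemma~\ref{L2}(iii). For $N=3$ it is excluded because $\Delta^\pm=4(1\pm2t+4t^2)$.
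\end{proof}

\subsection{Fisher information, coherence visibility, and entanglement entropy for $N\ge8$}

From now on we work in the sector $+$, with $d\ge5$.

\begin{proof}[Proof of Theorem~\ref{T2}(b)]
The four functions are analytic for all real $\xi$, so their monodromy groups do not depend on the interval considered. We may take $t$ small and positive.

Let $\pi_m$ be the ground-state probability of $|\hat m|=m$. It is a diagonal entry of the spectral projector $\mathrm{adj}(\lambda-M)/\partial_\lambda P$ at $\lambda=\lambda_{m_0}$, and so a rational function of $t$ and $\lambda_{m_0}$. Its branch obtained by replacing $\lambda_{m_0}$ with $\lambda_n$ equals $1$ at $t=0$ if $m=n$, and $0$ otherwise. Consider
\[
F=\frac4{N^2}\sum_mm^2\pi_m,\qquad W=\sum_m(m-m_0)\pi_m,\qquad\alpha=-\frac1N\frac{d\lambda_{m_0}}{dt}.
\]
On the branch $n$ we have $F(0)=4n^2/N^2$, $W(0)=n-m_0$, and $\alpha(\infty)=-y_n/N$. Each of $\tilde E$, $F$, $W$, $\alpha$ thus has $d$ distinct branches, one for each level. By Theorem~\ref{T1}, its monodromy group is $\Sym_d$.

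We turn to the entropy, which is not algebraic. To lowest order in perturbation theory, the ground-state amplitude on the site $m$ is a nonzero constant times $t^{m-m_0}$. Hence $\pi_m$ is $t^{2(m-m_0)}$ times a function that is analytic and nonzero at $t=0$. Each $c_i^2$ equals $\pi_0$, or $\pi_m/2$ with $m>0$. Therefore
\begin{equation}
S=-\frac2{\ln2}\,W(t)\ln t+(\text{a function analytic at }t=0).
\end{equation}
One turn around $t=0$ changes $S$ by $-4\pi i\,W/\ln2$. Every branch of $W$ is thus a fixed multiple of the difference of two branches of $S$. A loop that fixes all the branches of $S$ must fix all those of $W$. So the monodromy group of $S$ has $\Sym_d$ as a quotient.

For $d\ge5$ the alternating group $\Alt_d$ is simple, nonabelian, and of order greater than $(d-1)!$. It cannot be a composition factor of a finite quotient of a $(d-1)$-solvable group. Khovanskii's theorem now gives the assertion.
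\end{proof}

Part (b) concerns formulas valid on an interval. It leaves open the possibility of closed expressions at many individual couplings, as happens at $\xi=0$. Part (c) excludes this.

\begin{proof}[Proof of Theorem~\ref{T2}(c)]
For a proper subgroup $\Gamma\subset\Sym_d$, let $C_\Gamma$ be the smooth projective curve over $\Q$ whose function field is the fixed field $L^\Gamma$. It is geometrically irreducible, because $\Q$ is algebraically closed in $L$. If $t_0\in\Q$ and the Galois group of $P(\lambda,t_0)$ is a proper subgroup $\Gamma$, then $C_\Gamma$ has a rational point above $t_0$. By Faltings' theorem \cite{faltings}, a curve of genus at least two has finitely many rational points. Since there are finitely many $\Gamma$, it suffices to show that each $C_\Gamma$ has genus at least two.

Let first $\Gamma=\Alt_d$. The curve is $y^2=\Delta(t)$. For every $N\ge8$ the proof of Theorem~\ref{T1} supplies a prime with $N/2<p\le N-3$. By Lemma~\ref{L2}(ii), $\Delta$ has at least six simple zeros, so the genus is at least two.

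Any other proper subgroup has index $\nu\ge d\ge5$. The levels are real and analytic near every real $t$, and so are the $\lambda_m/t$ near $t=\infty$. Hence all the points of $C_\Gamma$ above the real projective line are real and unramified. They form a $\nu$-sheeted covering of this circle, whose monodromy is the action of $w$ on the cosets of $\Gamma$. As $w^2=1$, the covering has at least $\nu/2$ components, hence at least three. By Harnack's inequality, a real curve of genus $g$ has at most $g+1$ real components. Thus $g\ge2$.

We have shown that $P(\lambda,t_0)$ has Galois group $\Sym_d$ for all but finitely many rational $t_0$. The $d$ branches of $F$, and those of $\alpha$, take distinct values outside a further finite set. At all the remaining couplings, $\tilde E$, $F$, and $\alpha$ each generate the same field of degree $d$, whose Galois closure has group $\Sym_d$.
\end{proof}

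\section{Conclusions}

We have determined the Galois group of the two-site Bose-Hubbard Hamiltonian for every number of bosons. Within each parity sector the levels are the branches of a single algebraic function. Loops in the complex plane of $U/J$ permute them arbitrarily, and independently in the two sectors.

The few-boson formulas of \cite{gms} extend to $N=5$, $6$, and $7$, and no further. From $N=8$ on, the energy, the Fisher information, the coherence visibility, and the entanglement entropy all require the solution of an equation of degree $\lfloor N/2\rfloor+1$, which cannot be replaced by equations of lower degree and quadratures. This is compatible with integrability, and it shows that the Bethe equations of the ground state cannot themselves be solved in such terms.

The finiteness statement for rational couplings rests on Faltings' theorem and does not list the exceptions. Whether $\xi=0$ is the only one for large $N$ remains open.

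\begin{thebibliography}{99}

\bibitem{milburn} G. J. Milburn, J. Corney, E. M. Wright, and D. F. Walls, Phys. Rev. A {\bf 55}, 4318 (1997).

\bibitem{mspt} G. Mazzarella, L. Salasnich, A. Parola, and F. Toigo, Phys. Rev. A {\bf 83}, 053607 (2011).

\bibitem{gms} M. Galante, G. Mazzarella, and L. Salasnich, {\it Analytical results on quantum correlations of few bosons in a double-well trap}, arXiv:1410.5321.

\bibitem{dipolar} M. Pizzardo, G. Mazzarella, and L. Salasnich, {\it Quantum correlations of few dipolar bosons in a double-well trap}, arXiv:1603.06724.

\bibitem{dellanna} L. Dell'Anna, {\it Analytical approach to the two-site Bose-Hubbard model: from Fock states to Schr\"odinger cat states and entanglement entropy}, arXiv:1108.6188.

\bibitem{ermakov} I. Ermakov, T. Byrnes, and N. Bogoliubov, {\it High accuracy energy formulas for the attractive two-site Bose-Hubbard model}, arXiv:1708.08696.

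\bibitem{links} J. Links and K. E. Hibberd, {\it Bethe ansatz solutions of the Bose-Hubbard dimer}, arXiv:nlin/0612063.

\bibitem{bellwood} O. R. Bellwood and W. J. Munro, {\it Algebraic structure of finite-size Bethe solutions in the Heisenberg chain}, arXiv:2605.05589.

\bibitem{msw} J. Meixner, F. W. Sch\"afke, and G. Wolf, {\it Mathieu Functions and Spheroidal Functions and Their Mathematical Foundations}, Lecture Notes in Mathematics 837 (Springer, Berlin, 1980).

\bibitem{djakov} P. Djakov and B. Mityagin, {\it Trace formula and spectral Riemann surfaces for a class of tri-diagonal matrices}, arXiv:math-ph/0509030.

\bibitem{eremenko} A. Eremenko and A. Gabrielov, {\it Irreducibility of some spectral determinants}, arXiv:0904.1714.

\bibitem{shapiro} B. Shapiro, {\it Reducibility of spectral curves of finite Jacobi pencils}, arXiv:2605.14817.

\bibitem{bgs} L. Bary-Soroker, D. Garzoni, and S. Sodin, {\it Irreducibility of the characteristic polynomials of random tridiagonal matrices}, arXiv:2502.17218.

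\bibitem{tater} B. Shapiro and M. Tater, {\it On spectral asymptotic of quasi-exactly solvable quartic}, arXiv:1412.3026.

\bibitem{coleman} R. F. Coleman, Enseign. Math. {\bf 33}, 183 (1987).

\bibitem{khovanskii} A. Khovanskii, {\it Topological Galois Theory: Solvability and Unsolvability of Equations in Finite Terms} (Springer, Heidelberg, 2014).

\bibitem{garding} L. G\aa rding, J. Math. Mech. {\bf 8}, 957 (1959).

\bibitem{nagura} J. Nagura, Proc. Japan Acad. {\bf 28}, 177 (1952).

\bibitem{faltings} G. Faltings, Invent. Math. {\bf 73}, 349 (1983).

\end{thebibliography}
\end{document}
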